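\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Com}{Com}

\title{Stochastic Maximum Principle and Anomalous Damping for the Controlled $\Phi^4_3$ Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

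\begin{document}
\maketitle

\begin{abstract}
We study the optimal control of the cubic heat equation with space-time white noise in three dimensions. The control acts on the drift and on the intensity of the noise, and the set of actions need not be convex. We construct the renormalized adjoint process $p$ and prove a maximum principle. For the drift it has Pontryagin's form. For the noise it does not have Peng's form: changing the intensity on a set of times of vanishing measure can produce a finite damping of the state $X$, which we compute. As a result an optimal control must satisfy $\ip{p_t}{X_t}\le0$, whatever the price of the other intensities.
\end{abstract}

\section{Introduction}

The system considered in this paper is the dynamical $\Phi^4_3$ model on the torus $\T=\R^3/\mathbb Z^3$. Its state is the limit as $\eps\to0$ of the solution of
\begin{equation}\label{state}
dX_t=\big[AX_t-X_t^3+(3c_1^\eps\rho_t-9c_2^\eps\rho_t^2)X_t+\mu(\rho_t,u_t)X_t+b(\rho_t,u_t)\big]dt+\sqrt{\rho_t}\,e^{\eps A}dW_t,\quad X_0=x.
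\end{equation}
Here $A=\Delta-1$, $W$ is a cylindrical Wiener process in $L^2(\T)$, and $c_1^\eps,c_2^\eps$ are the usual divergent constants. The controller selects a temperature $\rho_t\in\Sigma\subset(0,\infty)$ and a further action $u_t\in U$, in order to minimize
\begin{equation}\label{cost}
J(\rho,u)=\E\int_0^TL(X_t,\rho_t,u_t)\,dt+\E\,\Phi(X_T).
\end{equation}

We look for necessary conditions of optimality, in the form of a stochastic maximum principle (SMP). In finite dimensions the general answer is due to Peng \cite{Pe}: a change of control on a set of times of measure $\theta$ changes the cost by a quantity of order $\theta$, expressed through two adjoint processes. For stochastic partial differential equations with finite-dimensional or trace-class noise, see \cite{Be,DM,FHT1,LZ,SW}. Fuhrman, Hu and Tessitore \cite{FHT} treated white noise and a convex set of actions. They require $|e^{tA}|_{HS}\le ct^{-\alpha}$ with $\alpha<1/2$, which restricts the heat equation to one space dimension. See \cite{FO} for dissipative drifts and \cite{QYCZ} for jumps and partial observation. Recently an SMP was proved for finite-dimensional rough equations \cite{FHTZ}.

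In three dimensions the state is a distribution and the equation needs two renormalizations \cite{Ha,CC,MW}. Stochastic control has been used to construct the $\Phi^4_3$ measure \cite{BG}, with the scale playing the role of time. For the control of the dynamics we know of no SMP, even when the noise is not controlled.

Our main result is Theorem \ref{SMP}. There is an adjoint process $p$, solving a renormalized backward stochastic differential equation (BSDE), such that an optimal control $(\bar\rho,\bar u)$ and its state $\bar X$ satisfy, almost everywhere,
\begin{equation}\label{intro1}
H_t(v)\ge H_t(\bar u_t)\quad(v\in U),\qquad H_t(v):=\ip{p_t}{\mu(\bar\rho_t,v)\bar X_t+b(\bar\rho_t,v)}+L(\bar X_t,\bar\rho_t,v),
\end{equation}
and, as soon as $\Sigma$ has two points,
\begin{equation}\label{intro2}
\ip{p_t}{\bar X_t}\le0 .
\end{equation}
Condition \eqref{intro2} takes the place of Peng's inequality for the noise. It involves no second adjoint process, no trace, and no comparison of the costs of different temperatures. It comes from Theorem \ref{spike}. If the temperature is switched from $\rho_0$ to $\rho_1$ in periodic pulses of length $\ell$, which fill a fraction $\theta\to0$ of the time, then the limit equation acquires the drift
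\begin{equation}\label{intro3}
-\frac{3}{64\pi^2}\,(\rho_1-\rho_0)^2\,\Big(\lim\,\theta\log\frac1\ell\Big)\,X_t .
\end{equation}
Thus a controller with two temperatures has an arbitrary damping at its disposal, free of charge. In particular the cost has in general no expansion of Peng's type (Corollary \ref{nopeng}).

The reason for \eqref{intro3} is that the second counterterm is quadratic in $\rho$. On time scales shorter than $\ell$ the field needs the mean of $\rho^2$, while on long scales it needs the square of the mean. The difference is a variance, counted once for each of about $\log(1/\ell)$ scales. A different way of turning a logarithmic divergence into a damping appears in \cite{HRW}, for the unrenormalized equation in two dimensions.

The proof has two main difficulties. First, after a jump of $\rho$ the counterterms in \eqref{state} no longer match the divergences of the solution, and the mismatch is unbounded. We remove it by multiplying the state by an explicit function of time, from which \eqref{intro3} can be read. We then use the paracontrolled decomposition of \cite{CC,MW} and a version of the exponential transform of Jagannath and Perkowski \cite{JP}. Second, the pathwise bounds for the linearized equation are not integrable, whereas $p$ is a conditional expectation. We restart the noise and use bounds that do not depend on the initial state. This idea is taken from \cite{KT,DHYZ}; we use a dyadic version of it.

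Our temperatures are homogeneous in space and piecewise constant in time, with arbitrarily many switches. When $\Sigma$ is an interval, slow variations of $\rho$ may give a further condition, analogous to the trace term in \cite{FHT}. We do not derive it.

Section 2 formulates the problem and gives an example. Section 3 proves the SMP from results on the singular forward and backward equations, which are established in Section 4. The Appendix contains the facts on paraproducts that we use and two deterministic lemmas.

\section{Formulation of the Optimal Control Problem}

We write $S_t=e^{tA}$, denote its kernel by $G_t$, and set $\omega_k=1+4\pi^2|k|^2$ and $\langle k\rangle=\omega_k^{1/2}$ for $k\in\mathbb Z^3$. The space $\C^\alpha$, with norm $|\cdot|_\alpha$, is the closure of the smooth functions in $B^\alpha_{\infty,\infty}(\T)$. The supremum norm is $|\cdot|_\infty$, and $H^\alpha$ is the Sobolev space. The bracket $\ip\cdot\cdot$ extends the scalar product of $L^2(\T)$. It is continuous on $\C^{3/4}\times\C^{-3/5}$. The completed filtration of $W$ is $(\F_t)$. The constants in \eqref{state} are
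\[
c_1^\eps=\sum_k\frac{e^{-2\eps\omega_k}}{2\omega_k},\qquad
c_2^\eps=\sum_{k,k'}\frac{e^{-2\eps(\omega_k+\omega_{k'})}}{2\omega_k\omega_{k'}(\omega_k+\omega_{k'}+\omega_{k+k'})}.
\]

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] $\Sigma\subset(0,\infty)$ is a Borel set, $U$ is a separable metric space, and $x\in C^2(\T)$.
\item[(ii)] $\mu:\Sigma\times U\to C^1(\T)$ and $b:\Sigma\times U\to C(\T)$ are bounded and Borel.
\item[(iii)] $L:H^{-3}\times\Sigma\times U\to\R$ and $\Phi:H^{-3}\to\R$ are bounded, Borel, and continuously Fr\'echet differentiable in the state. Their gradients $DL,D\Phi$, with respect to $\ip\cdot\cdot$, are bounded in $H^3$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. A pair $(\rho,u)$ is an \emph{admissible control} if $u$ is progressively measurable with values in $U$ and $\rho$ is a simple process. This means that there is a deterministic partition of $[0,T]$ such that, on each of its intervals $[t_i,t_{i+1})$, $\rho$ equals an $\F_{t_i}$-measurable random variable with finitely many values in $\Sigma$.

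For $\eps\in(0,1]$ equation \eqref{state} has a unique solution $X^\eps$ with continuous paths in $C(\T)$. To see this, subtract the stochastic convolution, which is smooth in space, and use the parabolic maximum principle.

\begin{theorem}\label{thstate}
For every admissible control and every $n<\infty$, $X^\eps$ converges as $\eps\to0$ in $L^n(\Omega;C([0,T];\C^{-3/5}))$.
\end{theorem}

This is part of Theorem \ref{main4}. The limit $X$ is the state, and \eqref{cost} is its cost. We call \emph{damping} a bounded progressively measurable real process $\nu\ge0$. Theorem \ref{thstate} also holds with $\mu(\rho_t,u_t)-\nu_t$ in place of $\mu(\rho_t,u_t)$. We denote the resulting state by $X(\rho,u,\nu)$ and its cost by $J(\rho,u,\nu)$. The damping is an auxiliary quantity and is not part of an admissible control.

\begin{remark}
On an interval where $\rho$ is constant, \eqref{state} is the standard approximation of the $\Phi^4_3$ equation at that temperature. The counterterm may be changed by any bounded function of $\rho$, since this only changes $\mu$. So the results below do not depend on the finite parts of the renormalization constants.
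\end{remark}

\subsection{The Reference Example}\label{example}

Let $\Sigma=\{1,2\}$, so that a heater can be turned on and off. Let $U=\{-1,0,1\}$, $\mu=0$ and $b(\rho,u)=u\,b_0$ with $b_0\in C(\T)$. For a price $P>0$ put
\[
L(y,\rho,u)=P\,1_{\{\rho=2\}}+u^2,\qquad \Phi(y)=\frac{|y|_{H^{-3}}^2}{1+|y|_{H^{-3}}^2}.
\]
Assumption \ref{ass} is satisfied. The heater is costly and adds noise, while the aim is to make $X_T$ small, so one might expect $\rho\equiv1$ to be optimal for large $P$. This is false for every $P$. By Corollary \ref{nopeng}, every admissible control can be improved.

\section{The Stochastic Maximum Principle}

\subsection{First Variation}

Fix an admissible control and write $\mu_t=\mu(\rho_t,u_t)$, $b_t=b(\rho_t,u_t)$, $L_t=L(\cdot,\rho_t,u_t)$. The linearization of \eqref{state} is governed by
\[
\mathcal A^\eps_t=A-3(X_t^\eps)^2+3c_1^\eps\rho_t-9c_2^\eps\rho_t^2+\mu_t ,
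\]
and the adjoint equation is the BSDE
\begin{equation}\label{bsde}
-dp^\eps_t=\big[\mathcal A^\eps_tp^\eps_t+DL_t(X^\eps_t)\big]dt-q^\eps_t\,dW_t,\qquad p^\eps_T=D\Phi(X^\eps_T).
\end{equation}
The coefficients are adapted and, for fixed $\eps$, the potential is bounded above. Hence $p_t^\eps=\E(\hat p^\eps_t\mid\F_t)$, where $\hat p^\eps$ solves pathwise
\begin{equation}\label{pathadj}
-\partial_t\hat p^\eps_t=\mathcal A^\eps_t\hat p^\eps_t+DL_t(X^\eps_t),\qquad\hat p^\eps_T=D\Phi(X^\eps_T),
\end{equation}
and $q^\eps$ is given by martingale representation. As with the state, we define the solution of the singular adjoint equation as a limit.

\begin{proposition}\label{adjoint}
For every $n<\infty$, $\hat p^\eps$ converges in $L^n(\Omega;C([0,T];\C^{3/4}))$ to a process $\hat p$. Hence $p^\eps_t\to p_t:=\E(\hat p_t\mid\F_t)$ in $L^n(\Omega;\C^{3/4})$, uniformly in $t$.
\end{proposition}

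This is again part of Theorem \ref{main4}. We take a progressively measurable version of $p$ and call it the \emph{adjoint process}.

Let $\mu',b'$ be bounded progressively measurable processes in $C^1(\T)$ and $C(\T)$. For $\theta\in[0,1]$ let $X^\theta$ be the state obtained from the coefficients $\mu_t+\theta\mu'_t$ and $b_t+\theta b'_t$. Put $J^\theta=\E[\int_0^TL_t(X^\theta_t)dt+\Phi(X_T^\theta)]$.

\begin{proposition}\label{variation}
As $\theta\to0$,
\[
J^\theta=J(\rho,u)+\theta\,\E\int_0^T\ip{p_t}{\mu'_tX_t+b'_t}\,dt+o(\theta).
\]
\end{proposition}

\begin{proof}
For $\eps>0$ the regularized state is pathwise of class $C^1$ in $\theta$. Its derivative $y$ solves $\partial_ty=\mathcal A^{\eps,\theta}y+\mu'X^{\eps,\theta}+b'$ with $y_0=0$. Differentiating $\ip{\hat p^{\eps,\theta}_t}{y_t}$ in $t$ gives
\[
J^{\eps,\theta}-J^{\eps,0}=\int_0^\theta\E\int_0^T\ip{\hat p^{\eps,\zeta}_t}{\mu'_tX^{\eps,\zeta}_t+b'_t}\,dt\,d\zeta .
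\]
By Theorem \ref{main4}(a) we can let $\eps\to0$. By parts (a) and (b), the limiting expectation is continuous in $\zeta$. At $\zeta=0$ we may replace $\hat p$ by $p$, because $\mu'X+b'$ is adapted.
\end{proof}

Spike variations of the temperature behave quite differently from variations of the drift. Let $0\le t_0<t_1\le T$ and $y>0$. For large $n$ set
\begin{equation}\label{pulses}
d_n=\frac{t_1-t_0}n,\qquad\theta_n=\frac y{\log n},\qquad E_n=\bigcup_{j=0}^{n-1}\big[t_0+jd_n,\;t_0+(j+\theta_n)d_n\big).
\end{equation}
The measure of $E_n$ tends to zero.

\begin{theorem}\label{spike}
Let $(\rho,u)$ be admissible and let $\nu$ be a damping. Let $\Omega_0\in\F_{t_0}$ be such that $\rho$ equals a constant $\rho_0$ on $\Omega_0\times[t_0,t_1)$, and let $\rho_1\in\Sigma$. Define $\rho^n=\rho_1$ on $\Omega_0\times E_n$ and $\rho^n=\rho$ elsewhere. Then
\[
X(\rho^n,u,\nu)\to X\big(\rho,u,\nu+\nu_01_{\Omega_0\times[t_0,t_1)}\big),\qquad\nu_0=\frac{3y(\rho_1-\rho_0)^2}{64\pi^2},
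\]
in probability in $C([0,T];\C^{-3/5})$, and the corresponding costs converge.
\end{theorem}

The proof is given in Section \ref{switch}.

\begin{corollary}\label{free}
If $\Sigma$ has at least two points, then $\inf_{\rho,u,\nu}J(\rho,u,\nu)=\inf_{\rho,u}J(\rho,u)$.
\end{corollary}

\begin{proof}
Let $\mathcal D$ be the set of dampings $\nu$ such that $J(\rho,u,\nu)\ge\inf J$ for every admissible control. It contains $0$.

Let $\nu\in\mathcal D$ and $\nu_0>0$, and let $Q=\Omega_0\times[t_0,t_1)$ with $\Omega_0\in\F_{t_0}$. Given $(\rho,u)$, split $Q$ into finitely many disjoint rectangles of the same kind on each of which $\rho$ is constant. Apply Theorem \ref{spike} to them in turn, with $\rho_1\ne\rho_0$ and a suitable $y$. This shows that $J(\rho,u,\nu+\nu_01_Q)$ is an iterated limit of numbers $J(\rho',u,\nu)$. So $\nu+\nu_01_Q\in\mathcal D$.

By Theorem \ref{main4}(b), $\mathcal D$ is closed under bounded convergence almost everywhere. Hence it contains all dampings.
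\end{proof}

\subsection{Stochastic Maximum Principle}

\begin{theorem}\label{SMP}
Let $(\bar\rho,\bar u)$ be an optimal control, with state $\bar X$ and adjoint process $p$, and let $H_t$ be as in \eqref{intro1}.
\begin{enumerate}
\item[(i)] For every $v\in U$ we have $H_t(v)\ge H_t(\bar u_t)$, $d\PP\otimes dt$-a.e.
\item[(ii)] If $\Sigma$ has at least two points, then $\ip{p_t}{\bar X_t}\le0$, $d\PP\otimes dt$-a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the drift.} Let $Q$ be a progressively measurable set. Put
\[
\mu'_t=1_Q\big(\mu(\bar\rho_t,v)-\mu(\bar\rho_t,\bar u_t)\big),
\]
and define $b'_t$ and $L'_t$ in the same way. Fix $\theta\in(0,1)$ and let $\chi_n$ be the indicator of $\bigcup_{j<n}[jT/n,(j+\theta)T/n)$. Let $u^n=v$ on $Q\cap\{\chi_n=1\}$ and $u^n=\bar u$ elsewhere. This control has coefficients $\mu_t+\chi_n\mu'_t$ and $b_t+\chi_nb'_t$. Since $\chi_n\to\theta$ weakly, Theorem \ref{main4}(c) gives
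\[
J(\bar\rho,\bar u)\le\lim_nJ(\bar\rho,u^n)=J^\theta+\theta\,\E\int_0^TL'_t(X^\theta_t)\,dt .
\]
Subtract $J(\bar\rho,\bar u)$, divide by $\theta$ and let $\theta\to0$. Proposition \ref{variation} yields
\[
\E\int_0^T1_Q\,\big(H_t(v)-H_t(\bar u_t)\big)\,dt\ge0.
\]
As $Q$ is arbitrary, (i) follows.

\emph{Step 2: the temperature.} By Corollary \ref{free}, $J(\bar\rho,\bar u,\theta1_Q)\ge J(\bar\rho,\bar u)$ for all $\theta>0$. Proposition \ref{variation} with $\mu'=-1_Q$ and $b'=0$ gives $\E\int_0^T1_Q\ip{p_t}{\bar X_t}dt\le0$. This proves (ii).
\end{proof}

\begin{corollary}\label{nopeng}
Suppose that $\Sigma$ has at least two points.
\begin{enumerate}
\item[(a)] Let $(\rho,u)$ be an admissible control for which $\ip pX$ is not zero almost everywhere. Then there are admissible $\rho^n$, equal to $\rho$ outside deterministic sets $E_n$ with $|E_n|\to0$, such that $J(\rho^n,u)$ converges to a number different from $J(\rho,u)$. In particular no integrable process $\mathcal H$ satisfies
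\[
J(\rho^n,u)-J(\rho,u)=\E\int_{E_n}\mathcal H_t\,dt+o(|E_n|).
\]
\item[(b)] If $\ip{D\Phi(y)}y>0$ for all $y\neq0$, as in Section \ref{example}, then there is no optimal control, whatever $L$, $\mu$ and $b$ are.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) There is a rectangle $Q=\Omega_0\times[t_0,t_1)$, with $\Omega_0\in\F_{t_0}$ and $\rho$ constant on $Q$, such that $\E\int1_Q\ip pXdt\ne0$. By Proposition \ref{variation}, $J(\rho,u,\nu_01_Q)\neq J(\rho,u)$ for small $\nu_0>0$. Now apply Theorem \ref{spike}.

(b) The function $t\mapsto\E\ip{p_t}{X_t}=\E\ip{\hat p_t}{X_t}$ is continuous, and equals $\E\ip{D\Phi(X_T)}{X_T}$ at $t=T$. We have $X_T\ne0$ a.s. Indeed, by \eqref{decomp} below, $X_T$ is a continuous function plus a nonzero multiple of a Gaussian field which is a.s.\ not in $L^2(\T)$. So condition (ii) of Theorem \ref{SMP} fails near $T$.
\end{proof}

\section{Singular Forward and Backward Equations}

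An admissible $\rho$ has finitely many paths. On the event where it follows one of them, $X^\eps$ coincides with the solution driven by that deterministic path. So in this section $\rho$ is a deterministic step function. The coefficients $\mu_t\in C^1(\T)$ and $b_t\in C(\T)$ are arbitrary bounded measurable processes. Their adaptedness plays no role.

We extend the equation to $[-T,0]$ by putting $\rho=\mu=0$, $X_t=(1+t/T)x$ and $b=\partial_tX-AX+X^3$ there. Thus $X_{-T}=0$. Functions of time are set to zero before $-T$. We fix
\[
\kappa=1/100,\qquad r=400,
\]
and write
\[
\Delta_\tau f(t)=f(t)-f(t-\tau),\qquad \I f(t)=\int_{-\infty}^tS_{t-s}f_s\,ds,\qquad \bar\tau=\tau\vee\tau'.
\]

\subsection{Absorbing the Counterterms}

For $\eps\in[0,1]$ and $0<s<\tau\wedge\tau'$ put
\[
g_\eps(\tau)=G_{2\tau+2\eps}(0),\qquad\Gamma_\eps(s,\tau,\tau')=2\int_\T G_s\,G_{2\tau-s+2\eps}\,G_{2\tau'-s+2\eps},\qquad K_\eps(\tau,\tau')=\int_0^{\tau\wedge\tau'}\Gamma_\eps\,ds .
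\]
Fourier series show that $c_1^\eps=\int_0^\infty g_\eps$ and $c_2^\eps=\iint K_\eps$. They also show that $g_\eps\uparrow g_0$ and $\Gamma_\eps\uparrow\Gamma_0$ as $\eps\downarrow0$. For $\tau\le\tau'$ we have $\Gamma_0\le2G_{2\tau}(0)G_{\tau'}(0)$, so
\begin{equation}\label{kernels}
g_0(\tau)\lesssim\tau^{-3/2},\qquad K_0(\tau,\tau')\lesssim\tau^{-1/2}\tau'^{-3/2}e^{-\tau'/2}\quad(\tau\le\tau').
\end{equation}
On $\R^3$, the product of the heat kernels at times $a_1,a_2,a_3$ has integral $(4\pi)^{-3}(a_1a_2+a_2a_3+a_3a_1)^{-3/2}$. The mass and the periodization change this by a factor $1+O(\bar\tau)$ when $\bar\tau\le1$. Hence, for $\tau\le\tau'\le1$,
\[
\Gamma_0=\frac{2(1+O(\tau'))}{(4\pi)^3(4\tau\tau'-s^2)^{3/2}},\qquad K_0=\frac{1+O(\tau')}{2(4\pi)^3\,\tau'\sqrt{\tau(4\tau'-\tau)}} .
\]
Since $\int_0^{\tau'}(\tau(4\tau'-\tau))^{-1/2}d\tau=\pi/3$, we obtain
\begin{equation}\label{log}
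\iint_{\bar\tau>\ell}K_0\,d\tau\,d\tau'=\frac1{192\pi^2}\log\frac1\ell+O(1)\qquad(\ell\to0).
\end{equation}

Let $\nu^0$ be a bounded deterministic damping, included in the equation. It is zero except in Section \ref{switch}. Define $M=M_1+M_2-\int_{-\infty}^\cdot\nu^0$, where
\begin{align*}
M_1(t)&=3\int_0^\infty g_\eps(\tau)\int_{t-\tau}^t\rho(s)\,ds\,d\tau,\\
M_2(t)&=9\iint K_\eps(\tau,\tau')\int_{-\infty}^t\big(\rho(s-\tau)\rho(s-\tau')-\rho(s)^2\big)\,ds\,d\tau\,d\tau' .
\end{align*}
Define also
\begin{align*}
m_*(t)={}&-3\int_0^\infty g_\eps(\tau)\rho(t-\tau)\big(e^{2\Delta_\tau M(t)}-1\big)\,d\tau\\
&+9\iiint\Gamma_\eps(s,\tau,\tau')\rho(t-\tau)\rho(t-\tau')\big(e^{2(\Delta_\tau M+\Delta_{\tau'}M-\Delta_sM)(t)}-1\big)\,ds\,d\tau\,d\tau' .
\end{align*}
Norms in time are taken on $(-\infty,T]$. We use
\[
|M|_*=\sup|M|+\int_0^{2T}\tau^{-3/2}|\Delta_\tau M|_{L^r}\,d\tau ,
\]
which is controlled by the $C^{3/4}$ norm.

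\begin{lemma}\label{gauge}
\begin{enumerate}
\item[(a)] $|M|_{C^{1/2}}+|M|_*+|m_*|_{L^r}\le C$, where $C$ depends only on $T$, $\sup\nu^0$, and the supremum and total variation of $\rho$. As $\eps\to0$, $M$ converges in $|\cdot|_*$ and $m_*$ converges in $L^r$ to their values at $\eps=0$.
\item[(b)] Regard $m_*$ as a function of $(\eps,\rho,M)$. Suppose that $\eps_n\to\eps$, that $\rho_n\to\rho$ boundedly and in measure, that $M_n$ is bounded in $C^{1/2}$, and that $|M_n-M|_*\to0$ with $|M|_*<\infty$. Then $m_*(\eps_n,\rho_n,M_n)\to m_*(\eps,\rho,M)$ in $L^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho$ be the primitive of $\rho$. Then
\begin{equation}\label{M1}
\Delta_\tau M_1=3\int_0^\infty g_\eps(\tau')\,\Delta_\tau\Delta_{\tau'}\varrho\;d\tau' .
\end{equation}
The second difference is symmetric in $\tau,\tau'$. It is bounded by $2(\tau\wedge\tau')\sup\rho$, so $|M_1|_{C^{1/2}}\lesssim\sup\rho$. For $\tau\le\tau'$ its $L^r$ norm is at most $\tau|\Delta_{\tau'}\rho|_{L^r}\lesssim\tau\tau'^{1/r}$. By \eqref{kernels} this bounds $|M_1|_*$.

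The inner integral in $M_2$ equals
\begin{equation}\label{M2}
-\frac12\int_{t-\tau}^t\rho^2-\frac12\int_{t-\tau'}^t\rho^2-\frac12\int_{-\infty}^t\big(\rho(s-\tau)-\rho(s-\tau')\big)^2ds .
\end{equation}
Each term is uniformly Lipschitz in $t$ and of size $O(\bar\tau)$. Its $C^{3/4}$ norm is therefore $O(\bar\tau^{1/4}+\bar\tau)$, which is integrable against $K_0$. This bounds $M_2$ in $C^{3/4}$. Dominated convergence gives the limits of $M_1$ and $M_2$ as $\eps\to0$.

Finally, the exponential is Lipschitz on bounded sets. So the first term of $m_*$ is $O(|M|_*)$ in $L^r$, and replacing $M$ by $M_n$ changes it by $O(|M_n-M|_*)$. The integrand of the second term is $O(\Gamma_0\bar\tau^{1/2})$, which is integrable. The remaining assertions follow by dominated convergence.
\end{proof}

Put $\lambda=e^{2M}$ and $\varsigma=e^{-M}\sqrt\rho$. For $\eps>0$ define
\begin{gather*}
Z_t=\int_{-T}^t\varsigma(s)S_{t-s+\eps}\,dW_s,\qquad a=\E Z^2,\qquad Z_2=\lambda(Z^2-a),\qquad Z_3=\lambda(Z^3-3aZ),\\
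Y=\I Z_2,\qquad Y_3=\I Z_3,\qquad\beta=\E(YZ_2).
\end{gather*}
The functions $a$ and $\beta$ depend on time only. By Wick's formula,
\begin{align*}
\lambda a&=\int g_\eps(\tau)\rho(t-\tau)e^{2\Delta_\tau M}d\tau,\\
\beta&=\iiint\Gamma_\eps\,\rho(t-\tau)\rho(t-\tau')e^{2(\Delta_\tau M+\Delta_{\tau'}M-\Delta_sM)}ds\,d\tau\,d\tau' .
\end{align*}
Differentiating the definition of $M$, we find
\[
3c_1^\eps\rho-9c_2^\eps\rho^2-\nu^0-M'=3\lambda a-9\beta+m_*.
\]
Therefore $\varphi=e^{-M}X^\eps$ solves
\begin{equation}\label{phi}
d\varphi=\big[A\varphi-\lambda\varphi^3+(3\lambda a-9\beta+m)\varphi+e^{-M}b\big]dt+\varsigma S_\eps dW,\qquad m=\mu+m_* .
\end{equation}
The counterterms in \eqref{phi} match the divergences at each time.

\subsection{The Enhanced Noise}

The paraproduct $\prec$ and the resonant product $\circ$ are recalled in the Appendix. We abbreviate $C\C^\alpha$ and $L^r\C^\alpha$ for spaces of functions of time with values in $\C^\alpha$. Let
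\[
\ZZ=\big(Z,\;Z_2,\;Y_3,\;Y_3\circ Z,\;Y\circ Z_2-\beta,\;Y_3\circ Z_2-3\beta Z\big).
\]
We denote by $|\ZZ|_I$ its norm, over the time interval $I$, in
\[
C\C^{-1/2-\kappa}\times L^r\C^{-1-\kappa}\times\big(C\C^{1/2-\kappa}\cap C^{1/8}L^\infty\big)\times L^r\C^{-\kappa}\times L^r\C^{-\kappa}\times L^r\C^{-1/2-\kappa}.
\]

\begin{lemma}\label{noise}
Let $\lambda,\varsigma$ be deterministic and bounded by $C_0$. The definition of $\ZZ$ extends to $\eps=0$, with the following properties.
\begin{enumerate}
\item[(a)] If $\eps_n\to\eps$, $\lambda_n\to\lambda$ uniformly, and $\varsigma_n\to\varsigma$ boundedly and in measure, then $|\ZZ_n-\ZZ|_{[-T,T]}\to0$ in probability.
\item[(b)] If $\varsigma=0$ before the initial point of $I$, then $\PP(|\ZZ|_I>1)\le C\exp(-c|I|^{-\gamma})$. The constants $C,c,\gamma>0$ depend only on $C_0$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with the stationary case.} Taking $\lambda=\varsigma=1$, $\eps=0$ and starting from time $-\infty$ gives the stationary diagrams of Mourrat, Weber and Xu. By \cite[Theorem 1.1 and Section 4]{MWX}, at a fixed time every Wiener chaos component of these six diagrams has a finite second moment in $H^\alpha$, for
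\begin{equation}\label{alphas}
\alpha<-\tfrac12,\ -1,\ \tfrac12,\ 0,\ 0,\ -\tfrac12\quad\text{respectively.}
\end{equation}

Leave aside the component of order zero of the fifth diagram and the component of order one of the sixth. All the others are multiple Wiener integrals whose kernels are nonnegative functions of the frequencies and times. Indeed, these kernels are sums and integrals of products of exponentials and of the multiplier $\psi\in[0,1]$ of $\circ$.

Our kernels are obtained by inserting the bounded factors $\lambda(\cdot)$, $\varsigma(\cdot)$ and $e^{-\eps\omega_k}$ under these sums and integrals. They are therefore dominated by a constant times the stationary ones. This defines the components for $\eps=0$ and bounds them in $L^2(\Omega;H^\alpha)$, uniformly in time. Dominated convergence gives their continuity in $(\eps,\lambda,\varsigma)$ at each time.

\emph{Step 2: the renormalized components.} The component of order zero of $Y\circ Z_2-\beta$ vanishes. Let $Q_k(t,s)$ be the covariance of the Fourier coefficient $\hat Z(k)$ at times $s\le t$. Then
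\[
q_{k'}(t,s):=\sum_{k_1+k_2=k'}Q_{k_1}(t,s)Q_{k_2}(t,s)\lesssim\langle k'\rangle^{-1}e^{-(t-s)\omega_{k'}/2}.
\]
The component of order one of $Y_3\circ Z_2-3\beta Z$ has $k$-th Fourier coefficient
\[
6\lambda(t)\int_{-T}^t\lambda(s)\sum_{k'}q_{k'}(t,s)\Big[\psi(k+k',-k')e^{-(t-s)\omega_{k+k'}}\hat Z_s(k)-e^{-(t-s)\omega_{k'}}\hat Z_t(k)\Big]ds .
\]
For $|k'|\ge C\langle k\rangle$ we have $\psi(k+k',-k')=1$, and the two exponentials differ by $O(\langle k\rangle/\langle k'\rangle)$. Hence, for any $\delta\in(0,1)$, the bracket has $L^2(\Omega)$ norm at most
\[
C\langle k\rangle^{-1}\Big[\big(\langle k\rangle/\langle k'\rangle\big)^\delta+\big((t-s)\omega_k\big)^{\delta/2}\Big].
\]
After integration in $s$ we are left with $C\langle k\rangle^{-1+\delta}\sum_{k'}\langle k'\rangle^{-3-\delta}$. This gives the bound \eqref{alphas} for this component, and continuity again follows by dominated convergence.

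\emph{Step 3: H\"older norms.} All these fields, and their differences, are stationary in space and lie in the sum of the first six chaoses (orders $0$ to $5$). Hypercontractivity and Besov embedding turn the bounds in $L^2(\Omega;H^\alpha)$ into bounds in $L^n(\Omega;\C^{\alpha'})$, for all $\alpha'<\alpha$ and $n<\infty$. This handles the $L^r$ norms in time, with a factor $|I|^{1/r}$.

For $Y_3$ write
\[
\hat Y_3(t,k)=e^{-(t-s)\omega_k}\hat Y_3(s,k)+\int_s^te^{-(t-s')\omega_k}\hat Z_3(s',k)\,ds'.
\]
Comparing the covariance of $\hat Z_3$ with the stationary one shows that $\E|\hat Y_3(t,k)-\hat Y_3(s,k)|^2$ is at most $C\min(1,|t-s|\omega_k)$ times the stationary variance. The same holds for $Z$. By Kolmogorov's criterion, $Z$ and $Y_3$ have bounded moments in
\[
C^{\kappa/4}\C^{-1/2-\kappa}\qquad\text{and}\qquad C^{\kappa/4}\C^{1/2-\kappa}\cap C^{1/6}L^\infty
\]
respectively. Interpolation with the convergence at fixed times proves (a).

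In case (b), $Z$ and $Y_3$ vanish at the initial point of $I$. So $\E|\ZZ|_I^2\lesssim|I|^{\gamma'}$ for some $\gamma'>0$. Hypercontractivity gives $\||\ZZ|_I\|_{L^n}\le Cn^{5/2}|I|^{\gamma'/2}$, and (b) follows by optimizing Chebyshev's inequality in $n$.
\end{proof}

\subsection{Reduction to Equations with Classical Products}

The computations below are made for $\eps>0$. The resulting formulas make sense for any $\ZZ$ of finite norm.

Let $\Psi$ solve the linear Volterra equation
\[
\Psi=-Y_3-3\I(\Psi\prec Z_2).
\]
By \eqref{para} and \eqref{heat} it has a unique solution, and $Y$ and $\Psi+Y_3$ belong to $C\C^{1-2\kappa}\cap C^{1/8}L^\infty$. Put
\begin{align*}
\Psi^\sharp&:=\Psi+Y_3+3\Psi\prec Y\\
&\phantom{:}=-3\int_{-T}^t\Big[S_{t-s}(\Psi_s\prec Z_2(s))-\Psi_s\prec S_{t-s}Z_2(s)+(\Psi_s-\Psi_t)\prec S_{t-s}Z_2(s)\Big]ds .
\end{align*}
By \eqref{heatcom} and the time regularity of $\Psi$, the integrand has $\C^{9/8}$ norm $O\big((t-s)^{-15/16-\kappa/2}|Z_2(s)|_{-1-\kappa}\big)$. Hence $\Psi^\sharp\in C\C^{9/8}$. Consequently
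\begin{align*}
\mathcal R&:=Z_2\prec\Psi+\Psi\circ Z_2+3\beta(Z+\Psi)\\
&\phantom{:}=Z_2\prec\Psi-(Y_3\circ Z_2-3\beta Z)+\Psi^\sharp\circ Z_2-3\Com(\Psi,Y,Z_2)-3\Psi\,(Y\circ Z_2-\beta)
\end{align*}
belongs to $L^r\C^{-3/5}$. So do $Z\Psi$ and $Z\Psi^2$, because
\begin{align*}
\Psi\circ Z&=-Y_3\circ Z+(\Psi+Y_3)\circ Z,\\
\Psi^2\circ Z&=2\Com(\Psi,\Psi,Z)+2\Psi\,(\Psi\circ Z)+(\Psi\circ\Psi)\circ Z .
\end{align*}

Next let $h_2=\frac92Y\circ Y\in C\C^{2-4\kappa}$ and $h=3Y+h_2$. Using $(\partial_t-\Delta)Y=Z_2-Y$ we compute
\begin{align*}
V_0&:=(\partial_t-\Delta)h+|\nabla h|^2-3Z_2-9\beta\\
&\phantom{:}=9(Y\circ Z_2-\beta)-3Y-9Y\circ Y+18\nabla Y\prec\nabla Y+(6\nabla Y+\nabla h_2)\cdot\nabla h_2 .
\end{align*}
The term $h_2$ has cancelled the ill-defined product $\nabla Y\circ\nabla Y$, and $V_0\in L^r\C^{-4\kappa}$.

Now define $w$ by
\begin{equation}\label{decomp}
X=e^M\big(Z+\Psi+e^{-h}w\big).
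\end{equation}
Substitution in \eqref{phi} gives
\begin{equation}\label{w}
\partial_tw=Aw+B\cdot\nabla w-\Lambda w^3+F_2w^2+F_1w+F_0,
\end{equation}
with $B=-2\nabla h$, $\Lambda=\lambda e^{-2h}$ and
\begin{gather*}
F_2=-3\lambda e^{-h}(Z+\Psi),\qquad F_1=V_0-3\lambda(2Z\Psi+\Psi^2)+m,\\
F_0=e^h\big[-3\mathcal R-\lambda(3Z\Psi^2+\Psi^3)+m(Z+\Psi)+e^{-M}b\big].
\end{gather*}

Linearizing this change of variables gives
\[
e^{h-M}(\partial_t-\mathcal A^\eps)e^{M-h}=\partial_t-(A+B\cdot\nabla+V),\qquad V=-3\Lambda w^2+2F_2w+F_1.
\]
Taking adjoints, we see that $\pi=e^{M-h}\hat p^\eps$ solves
\begin{equation}\label{pi}
-\partial_t\pi=A\pi-\nabla\cdot(B\pi)+V\pi+f,\qquad f=e^{M-h}DL_t(X_t).
\end{equation}

We record what the above formulas show.

\begin{lemma}\label{reduce}
The processes $h\in C\C^{1-2\kappa}$, $\Psi\in C\C^{1/2-\kappa}$, $B\in C\C^{-1/10}$, $\Lambda^{\pm1}\in L^\infty$ and $F_j\in L^r\C^{-3/5}$ are continuous functions of $\ZZ$, of $M$ in the uniform norm, and of $(m,b)\in L^r(C^1(\T)\times C(\T))$. They are bounded on bounded sets.
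\end{lemma}

The reduction can be started at any time $s_0$, by replacing $\rho$ with $\rho1_{[s_0,T]}$. Then $M,Z,\Psi,h$ vanish at $s_0$, and $w_{s_0}=X_{s_0}$.

\subsection{Existence of the State and of the Adjoint Process}

\begin{theorem}\label{main4}
Let $(\mu,b)$ be bounded by a fixed constant.
\begin{enumerate}
\item[(a)] As $\eps\to0$, $(X^\eps,\hat p^\eps)$ converges in probability in $C([0,T];\C^{-3/5}\times\C^{3/4})$. All moments of its norm are bounded uniformly in $\eps$, $\mu$ and $b$.
\item[(b)] Almost surely, the limit $(X,\hat p)$ is a continuous function of $(\mu,b)\in L^r(C^1(\T)\times C(\T))$.
\item[(c)] Let $\chi_n:[0,T]\to[0,1]$ converge weakly to $\theta$, and let $\mu',b'$ be bounded. Then the states with coefficients $(\mu+\chi_n\mu',b+\chi_nb')$ converge a.s.\ in $C([0,T];\C^{-3/5})$ to the state with coefficients $(\mu+\theta\mu',b+\theta b')$.
\end{enumerate}
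\end{theorem}

\begin{proof}
\emph{Step 1: convergence.} By Lemmas \ref{gauge}, \ref{noise} and \ref{reduce}, the coefficients of \eqref{w} converge in probability. Since $w_{-T}=0$, Lemma \ref{A1} shows that $w$ converges in $C([0,T];\C^{6/5})$. Lemma \ref{A2}, applied on $[0,T]$, then gives the convergence of $\pi$. The limits are described by \eqref{decomp}, \eqref{w} and \eqref{pi} at $\eps=0$, and the same lemmas give (b).

In case (c) only $F_0$ and $F_1$ depend on $n$. They are affine in $\chi_n$. By Lemma \ref{A1} the solutions $w^n$ are bounded in $C([0,T];\C^{6/5})$, and they agree at time $0$. So $\partial_tw^n-Aw^n$ is bounded in $L^r\C^{-3/5}$, and by \eqref{heat} the sequence $(w^n)$ is relatively compact in $C([0,T];\C^{6/5})$. Every limit point solves the equation with $\theta$ in place of $\chi_n$. Uniqueness gives (c).

It remains to bound the moments, for $\eps>0$.

\emph{Step 2: good intervals.} Let $I=[s,s+\ell]$ be a dyadic subinterval of $[0,T]$ of level $j$, so that $\ell=2^{-j}T$. Start the reduction at $s-\ell$. The resulting enhanced noise on $\hat I=[s-\ell,s+\ell]$ depends only on the increments of $W$ in $\hat I$. Call $I$ \emph{good} if this enhanced noise has norm at most $1$ on $\hat I$, and \emph{bad} otherwise.

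The functions $\rho1_{[s-\ell,T]}$ have uniformly bounded variation. So, by Lemmas \ref{gauge} and \ref{noise},
\[
\PP(I\text{ is bad})\le\pi_j:=C\exp(-c2^{\gamma j}).
\]
Starting from $[0,T]$, bisect every bad interval that is met. Almost surely this ends with a partition into $N$ good intervals, and $N\le1+\sum_jN_j$, where $N_j$ counts all bad intervals of level $j$.

Within one level, the events attached to intervals of even index are independent, and so are those of odd index. The Cauchy--Schwarz inequality gives $\E e^{zN_j}\le(1+e^{2z}\pi_j)^{2^j}$ for $z>0$. Apply H\"older's inequality with exponents $n_j=(j+1)(j+2)$, whose reciprocals sum to $1$. We get
\begin{equation}\label{expN}
\E e^{zN}\le e^z\prod_{j\ge0}\big(1+e^{2zn_j}\pi_j\big)^{2^j/n_j}<\infty\qquad\text{for every }z>0,
\end{equation}
uniformly in $\eps$.

\emph{Step 3: pathwise bounds.} Let $I=[s,s+\ell]$ be good. By Lemma \ref{reduce}, the coefficients of \eqref{w} on $\hat I$ are bounded by a deterministic constant. Set
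\begin{equation}\label{ellnorm}
\|f\|_\ell=|f|_\infty+\ell^{3/8}|f|_{3/4}.
\end{equation}
Lemma \ref{A1} and interpolation give $\|w_t\|_\ell\le C\ell^{-1/2}$ on $I$, whatever the value of $X^\eps_{s-\ell}$. By \eqref{decomp}, $|X_t^\eps|_{-3/5}\le C\ell^{-1/2}$ on $I$. Multiplication by $e^{\pm(M-h)}$ is bounded for $\|\cdot\|_\ell$, so Lemma \ref{A2} gives
\[
\sup_{t\in I}\|\hat p^\eps_t\|_\ell\le C\big(\|\hat p^\eps_{s+\ell}\|_\ell+1\big).
\]

We iterate this bound backward through the partition. Passing from an interval of level $j$ to a neighbour of level $j'$ changes the norm \eqref{ellnorm} by a factor at most $2^{|j-j'|}$. The intervals of the partition are the leaves of a binary tree with $2(N-1)$ edges. Going through the leaves in order crosses each edge at most twice, so the sum of all the $|j-j'|$ is at most $4N$. Moreover every interval has length at least $2^{-N}T$. Therefore
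\[
\sup_{t\in[0,T]}\big(|X^\eps_t|_{-3/5}+|\hat p^\eps_t|_{3/4}\big)\le C^N,
\]
with $C$ deterministic. Together with \eqref{expN} this completes the proof of (a).
\end{proof}

\subsection{Rapid Switching of the Temperature}\label{switch}

We now prove Theorem \ref{spike}. We work on the part of $\Omega_0$ where $\rho$ follows a given path, and we include $\nu$ in $\mu$. Thus $\rho^n=\rho+\delta\chi_n$, with $\delta=\rho_1-\rho_0$ and $\chi_n=1_{E_n}$. We take $\eps=0$ and often drop the index $n$. The pulses have period $d$ and length $\ell=\theta d$. By \eqref{pulses}, $\theta\to0$ and $\theta\log(1/\ell)\to y$. Let $\vartheta$ be the primitive of $1_{[t_0,t_1)}$.

\emph{Step 1: $|M_1[\rho^n]-M_1[\rho]|_*\to0$.} The map $M_1$ is linear. The uniform norm of $M_1[\chi_n]$ tends to zero because $|\chi_n|_{L^1}\to0$. Write $\chi_n=\theta1_{[t_0,t_1)}+f$. By the proof of Lemma \ref{gauge}, the first term contributes $O(\theta)$.

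The function $f$ is bounded by $1$, has $L^r$ norm $O(\theta^{1/r})$, and has variation $O(1/d)$. Its primitive $F$ is bounded by $\theta d$. Thus, for $\tau\le\tau'$,
\[
|\Delta_\tau\Delta_{\tau'}F|_{L^r}\lesssim\min\big\{\tau\theta^{1/r},\ \tau(\tau'/d)^{1/r},\ \theta d\big\}.
\]
If $\tau'\le d$ we bound this by $\tau\theta^{1/2r}(\tau'/d)^{1/2r}$. If $\tau'>d$ we bound it by $\theta^{1/r}\min(\tau,d)$. Integrating against $(\tau\tau')^{-3/2}$, as required by \eqref{M1}, gives $O(\theta^{1/2r})$.

\emph{Step 2: $M_2[\rho^n]-M_2[\rho]\to-\nu_0\vartheta$ in $C^{3/4}$.} We use \eqref{M2}. Consider the changes in its first two terms, and the cross term between $\rho$ and $\chi_n$ in the third. These are Lipschitz and $O(\bar\tau)$ uniformly in $n$, because $\rho$ has bounded variation. For fixed $\tau,\tau'$ they tend to zero uniformly in $t$. By dominated convergence their contribution tends to zero in $C^{3/4}$. What remains is $-\frac92\delta^2e_n$, where
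\[
e_n(t)=\iint K_0(\tau,\tau')\int_{-\infty}^t\big(\chi_n(s-\tau)-\chi_n(s-\tau')\big)^2ds\,d\tau\,d\tau' .
\]

First let $\bar\tau\le\ell$. The integral in $s$ over an interval $I$ is at most
\[
C\min(|I|,\bar\tau)(1+|I|/d)\lesssim|I|^{3/4}(\bar\tau^{1/4}+\bar\tau/d).
\]
By \eqref{kernels}, this region contributes $O(\ell^{1/4}+\theta)$ to the $C^{3/4}$ norm of $e_n$.

For $\bar\tau>\ell$ we expand the square as
\[
\chi_n(s-\tau)+\chi_n(s-\tau')-2\chi_n(s-\tau)\chi_n(s-\tau').
\]
The primitive of $\chi_n(\cdot-\tau)$ is $\theta\vartheta(t-\tau)+F(t-\tau)$. In $C^{3/4}$ it equals $\theta\vartheta+O(\theta\tau^{1/4}+\ell^{1/4})$. By \eqref{log}, the first two terms therefore contribute
\[
2\theta\vartheta\iint_{\bar\tau>\ell}K_0+O\Big(\theta+\ell^{1/4}\log\frac1\ell\Big)\longrightarrow\frac{2y}{192\pi^2}\,\vartheta .
\]

For the product term let $z=|\tau-\tau'|$. Its integral over $I$ vanishes unless $z\le T$ and $\operatorname{dist}(z,d\mathbb Z)<\ell$. In any case it is at most $\theta|I|+\min(\ell,|I|)$. By \eqref{kernels},
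\[
\int_0^\infty K_0(\tau,\tau+z)\,1_{\{\tau+z>\ell\}}\,d\tau\lesssim\frac1{z+\ell},\qquad
\int_0^T\frac{1_{\{\operatorname{dist}(z,d\mathbb Z)<\ell\}}}{z+\ell}\,dz\lesssim1+\theta\log\frac1d\lesssim1 .
\]
So the product term contributes $O(\theta+\ell^{1/4})$. Step 2 follows, since
\[
\frac92\,\delta^2\cdot\frac{2y}{192\pi^2}=\frac{3y\delta^2}{64\pi^2}=\nu_0 .
\]

\emph{Step 3: conclusion.} Let $M^n$ be the function $M$ associated with $\rho^n$ and $\nu^0=0$. Let $M^\infty$ be the one associated with $\rho$ and $\nu^0=\nu_01_{[t_0,t_1)}$. By Steps 1 and 2, $|M^n-M^\infty|_*\to0$ and $M^n$ is bounded in $C^{1/2}$. Lemma \ref{gauge}(b) gives the convergence of $m_*$ in $L^r$, and Lemma \ref{noise}(a) gives that of $\ZZ$.

The coefficients $\mu(\rho^n,u)$ and $b(\rho^n,u)$ converge in $L^r$, since they are bounded and are modified only on $E_n$. Lemmas \ref{reduce} and \ref{A1} now show that the states \eqref{decomp} converge. Their limit is the state associated with $\rho$ and the extra damping $\nu^0$. It does not matter whether this damping is placed in $M$ or in $\mu$, since both choices describe the same $X^\eps$ for $\eps>0$. Finally, the costs converge because $L$ and $\Phi$ are bounded and Lipschitz in the state, and $|E_n|\to0$. \qed

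\section{Appendix}

\subsection{Paraproducts}

The following facts can be found in \cite{BCD,GIP} and in the appendix of \cite{MW}. Bony's decomposition is $fg=f\prec g+f\circ g+g\prec f$. The resonant product $\circ$ has a bilinear Fourier multiplier $\psi(k,k')\in[0,1]$. This multiplier equals $1$ if $k'=-k$, and also if $|k'|\ge C\langle k+k'\rangle$. We have
\begin{equation}\label{para}
\begin{gathered}
|f\prec g|_\beta\lesssim|f|_\infty|g|_\beta,\qquad|f\prec g|_{\alpha+\beta}\lesssim|f|_\alpha|g|_\beta\quad(\alpha<0),\\
|f\circ g|_{\alpha+\beta}\lesssim|f|_\alpha|g|_\beta\quad(\alpha+\beta>0).
\end{gathered}
\end{equation}
For $\alpha\in(0,1)$ and $\beta+\gamma<0<\alpha+\beta+\gamma$, the commutator
\[
\Com(f,g,g')=(f\prec g)\circ g'-f\,(g\circ g')
\]
extends to a bounded trilinear map from $\C^\alpha\times\C^\beta\times\C^\gamma$ to $\C^{\alpha+\beta+\gamma}$. For $0<t\le2T$,
\begin{equation}\label{heat}
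\begin{gathered}
|S_tf|_\beta\lesssim t^{(\alpha-\beta)/2}|f|_\alpha\quad(\beta\ge\alpha),\qquad|S_tf|_\infty\lesssim t^{\alpha/2}|f|_\alpha\quad(\alpha<0),\\
|S_tf-f|_\beta\lesssim t^{(\alpha-\beta)/2}|f|_\alpha\quad(0\le\alpha-\beta<2).
\end{gathered}
\end{equation}
Moreover, for $\alpha\in(0,1)$ and $\delta\ge\alpha+\beta$,
\begin{equation}\label{heatcom}
|S_t(f\prec g)-f\prec S_tg|_\delta\lesssim t^{(\alpha+\beta-\delta)/2}|f|_\alpha|g|_\beta .
\end{equation}
We will use one consequence of \eqref{para}:
\begin{equation}\label{split}
|g\prec F|_{-3/5}\lesssim|g|_\infty|F|_{-3/5},\qquad|gF-g\prec F|_\infty\lesssim|g|_{3/4}|F|_{-3/5}.
\end{equation}

\subsection{Parabolic Equations with Distributional Coefficients}

In both lemmas the time interval has length at most $2T$, and on it
\begin{equation}\label{data}
C_0^{-1}\le\Lambda\le C_0,\qquad\sup_t|B_t|_{-1/10}\le C_0,\qquad|F_j|_{L^r\C^{-3/5}}\le C_0 .
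\end{equation}
All constants depend only on $C_0$ and $T$.

\begin{lemma}\label{A1}
For every $w_0\in C(\T)$, equation \eqref{w}, started at time $0$, has a unique mild solution on the whole interval such that
\[
\wn w:=\sup_t\big(|w_t|_\infty+t^{3/5}|w_t|_{6/5}\big)<\infty.
\]
It depends continuously on the coefficients in this norm. Moreover
\[
|w_t|_\infty\le Ct^{-1/2},\qquad|w_t|_{6/5}\le Ct^{-11/10},
\]
with $C$ independent of $w_0$.
\end{lemma}

\begin{proof}
Work on $[0,\tau]$ with $\tau\le1$. By interpolation, $t^{3/8}|w_t|_{3/4}\lesssim\wn w$. From \eqref{heat}, \eqref{split} and H\"older's inequality in time we get
\[
\wn{\I(\Lambda w^3)}\le C\tau\wn w^3,\qquad\wn{\I(F_jw^j)}\le C\tau^{3/5}\wn w^j,\qquad\wn{\I(B\cdot\nabla w)}\le C\tau^{1/4}\wn w .
\]
The corresponding multilinear bounds also hold.

Suppose that $|w_0|_\infty\le R$, and take $\tau=cR^{-2}$. For $c$ small and $R\ge R_0$ large, the mild equation is a contraction on a ball of radius $CR$. On this ball the terms containing $B$ and the $F_j$ have norm at most $CR^{4/5}$. Hence $\wn{w-\tilde w}\le CR^{4/5}$, where $\tilde w$ solves $\partial_t\tilde w=A\tilde w-\Lambda\tilde w^3$ with the same initial value.

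The maximum principle gives $|\tilde w_\tau|_\infty\le R(1+2c/C_0)^{-1/2}$. After enlarging $R_0$ we conclude that
\[
|w_\tau|_\infty\le(1-c')R\qquad\text{for some }c'>0 .
\]
Iterating this step gives global existence. It also gives uniqueness and continuous dependence, since finitely many steps cover the interval.

As long as the successive bounds $R_i=(1-c')^iR$ exceed $R_0$, step $i$ ends at a time $O(R_i^{-2})$. Afterwards we use $R=R_0$ at each step. Thus $|w_t|_\infty\le Ct^{-1/2}$.

Finally, take $R=C't^{-1/2}$ with $C'$ large, and apply the local estimate from the time $t-cR^{-2}\ge t/2$. This gives $|w_t|_{6/5}\le CR^{11/5}$.
\end{proof}

\begin{lemma}\label{A2}
Let $I=[s,s+\ell]$. Suppose that \eqref{data} holds and that $\|w_t\|_\ell\le C_0\ell^{-1/2}$ on $I$, with the norm \eqref{ellnorm}. For every terminal value in $\C^{3/4}$, equation \eqref{pi} has a unique mild solution in $C(I;\C^{3/4})$, and
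\[
\sup_I\|\pi_t\|_\ell\le C\big(\|\pi_{s+\ell}\|_\ell+|f|_{L^rL^\infty}\big).
\]
The solution depends continuously on the terminal value, on $f$, on $w\in C(I;\C^{3/4})$ and on the coefficients.
\end{lemma}

\begin{proof}
Reverse time, and work on a subinterval of length $c\ell$ with $c\le1$. We use the norm $\|\pi\|=\sup_t\|\pi_t\|_\ell$, which is submultiplicative up to a constant. By \eqref{heat} and \eqref{split},
\begin{align*}
\|\I(\Lambda w^2\pi)\|&\le Cc^{5/8}\,\ell\,\|w\|^2\|\pi\|,\\
\|\I((2F_2w+F_1)\pi)\|&\le Cc^{1/4}\,\ell^{3/5}(\|w\|+1)\|\pi\|,\\
\|\I(\nabla\cdot(B\pi))\|&\le Cc^{3/40}\|\pi\| .
\end{align*}
In the last line we used $|\nabla\cdot(B\pi)|_{-11/10}\le C\ell^{-3/8}\|\pi\|$. Since $\|w\|\le C_0\ell^{-1/2}$, the mild equation is a contraction for some $c$ independent of $\ell$. A bounded number of such subintervals covers $I$, and all the assertions follow.
\end{proof}

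\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin. Fourier analysis and nonlinear partial differential equations. Springer, Heidelberg, 2011.

\bibitem{BG} N. Barashkov, M. Gubinelli. A variational method for $\Phi^4_3$. Duke Math. J. 169 (2020), 3339--3415.

\bibitem{Be} A. Bensoussan. Stochastic maximum principle for distributed parameter systems. J. Franklin Inst. 315 (1983), 387--406.

\bibitem{CC} R. Catellier, K. Chouk. Paracontrolled distributions and the 3-dimensional stochastic quantization equation. Ann. Probab. 46 (2018), 2621--2679.

\bibitem{DM} K. Du, Q. Meng. A maximum principle for optimal control of stochastic evolution equations. SIAM J. Control Optim. 51 (2013), 4343--4362.

\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi, W. Zhao. Ergodicity of infinite volume $\Phi^4_3$ at high temperature. Preprint arXiv:2508.07776, 2025.

\bibitem{FHTZ} P. K. Friz, U. Horst, S. Theodorakopoulos, H. Zhang. On the Pontryagin maximum principle for rough stochastic differential equations. Preprint arXiv:2610.36653, 2026.

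\bibitem{FHT1} M. Fuhrman, Y. Hu, G. Tessitore. Stochastic maximum principle for optimal control of SPDEs. Appl. Math. Optim. 68 (2013), 181--217.

\bibitem{FHT} M. Fuhrman, Y. Hu, G. Tessitore. Stochastic maximum principle for optimal control of partial differential equations driven by white noise. Stoch. Partial Differ. Equ. Anal. Comput. 6 (2018), 255--285; arXiv:1409.4746.

\bibitem{FO} M. Fuhrman, C. Orrieri. Stochastic maximum principle for optimal control of a class of nonlinear SPDEs with dissipative drift. SIAM J. Control Optim. 54 (2016), 341--371.

\bibitem{GIP} M. Gubinelli, P. Imkeller, N. Perkowski. Paracontrolled distributions and singular PDEs. Forum Math. Pi 3 (2015), e6.

\bibitem{Ha} M. Hairer. A theory of regularity structures. Invent. Math. 198 (2014), 269--504.

\bibitem{HRW} M. Hairer, M. D. Ryser, H. Weber. Triviality of the 2D stochastic Allen--Cahn equation. Electron. J. Probab. 17 (2012), no. 39.

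\bibitem{JP} A. Jagannath, N. Perkowski. A simple construction of the dynamical $\Phi^4_3$ model. Trans. Amer. Math. Soc. 376 (2023), 1507--1522.

\bibitem{KT} F. Kunick, P. Tsatsoulis. Gradient-type estimates for the dynamic $\varphi^4_2$-model. Preprint arXiv:2202.11036, 2022.

\bibitem{LZ} Q. L\"u, X. Zhang. General Pontryagin-type stochastic maximum principle and backward stochastic evolution equations in infinite dimensions. Springer, Cham, 2014.

\bibitem{MW} J.-C. Mourrat, H. Weber. The dynamic $\Phi^4_3$ model comes down from infinity. Comm. Math. Phys. 356 (2017), 673--753.

\bibitem{MWX} J.-C. Mourrat, H. Weber, W. Xu. Construction of $\Phi^4_3$ diagrams for pedestrians. In: From particle systems to partial differential equations, Springer Proc. Math. Stat. 209 (2017), 1--46.

\bibitem{Pe} S. Peng. A general stochastic maximum principle for optimal control problems. SIAM J. Control Optim. 28 (1990), 966--979.

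\bibitem{QYCZ} H. Qian, G. Yin, Y. Cao, G. Zhang. Maximum principles for partially observed controls of forward SPDEs and backward SDEs with jumps. Preprint arXiv:2603.01188, 2026.

\bibitem{SW} W. Stannat, L. Wessels. Peng's maximum principle for stochastic partial differential equations. SIAM J. Control Optim. 59 (2021), 3552--3573.

\end{thebibliography}
\end{document}
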